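\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\mA}{\mathcal A}
\newcommand{\mD}{\mathcal D}
\newcommand{\mE}{\mathcal E}
\newcommand{\mG}{\mathcal G}
\newcommand{\mK}{\mathcal K}
\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}
\newcommand{\mN}{\mathcal N}
\newcommand{\mO}{\mathcal O}
\newcommand{\mX}{\mathcal X}
\newcommand{\mZ}{\mathcal Z}
\newcommand{\la}{\lambda}
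\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\Qb}{\overline{\bQ}}
\newcommand{\Zb}{\overline{\bZ}}
\newcommand{\Yb}{\overline Y}
\newcommand{\hG}{\hat G}
\newcommand{\hg}{\hat{\mathfrak g}}
\newcommand{\LG}{{}^LG}
\newcommand{\cl}{{}^{cl}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ad}{\on{Ad}}
\newcommand{\End}{\on{End}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Ind}{\on{Ind}}
\newcommand{\Sym}{\on{Sym}}
\newcommand{\Br}{\on{Br}}
\newcommand{\Fr}{\mathrm{Frob}}

\begin{document}

\title[Independence of $\ell$ for the stack of global parameters]{Independence of $\ell$ for the stack of global Langlands parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find explicit equations, uniform in $\ell$, for Zhu's stack of Langlands parameters of a reductive group over a global function field of characteristic $p$. We show that for $\GL_n$ these stacks come, for every curve, from one stack over $\bZ[1/p]$ if and only if $n\le 2$. For every group we construct a model over a ring of integers with $2p$ inverted, away from the multiple zeros of adjoint $L$-functions. The existence of models across these zeros, for all groups, is equivalent to the independence of $\ell$ of the Jordan form of Frobenius.
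\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of the recent work on the arithmetic Langlands program takes place on moduli stacks of Langlands parameters. Over a local field of residue characteristic $p$ these stacks were constructed in \cite{Zhu,DHKM,FS}, and the stacks for the various $\ell\neq p$ all come from a single one over $\bZ[1/p]$ (see also \cite{Sc}). Over a global function field of characteristic $p$, Zhu proved that for each $\ell\nmid 2p$ the parameters form a quasi-smooth algebraic stack $\Loc$ over $\bZ_\ell$ \cite[Theorem 3.29]{Zhu}; a construction over $\Qb_\ell$ is given in \cite{AGK}. His proof uses the Artin--Lurie theorem and treats one $\ell$ at a time. He points out at the beginning of \cite[\S3.4]{Zhu} that no global stack over $\bZ[1/p]$ is known. The closest result since then is due to Gaitsgory, Lin and Reeves \cite{GLR}. Using Drinfeld's work \cite{Dr}, they show that the ring of functions on the generic fiber has a $\bQ$-form independent of $\ell$. That ring does not see the non-semisimple parameters, the derived structure or the integral structure.

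This article treats the stack itself. We fix the wild ramification, which singles out a quasi-compact open and closed substack, and prove the following.
\begin{enumerate}
\item For every reductive group $G$, after a finite extension of scalars, $\Loc$ is a finite disjoint union of derived stacks
\[
\{(s,u)\in C\times U\mid s\phi(u)=u\}/C .
\]
Here $C$ is a reductive group, $U$ is a representation of $C$, and $\phi$ is a \emph{linear} map. Only $\phi$ depends on $\ell$, and its semisimple part does not. This holds rationally for all $\ell\nmid 2p$ and integrally for almost all $\ell$ (Theorem \ref{T:eq}).
\item For every $G$ there are a number field $K$ and one quasi-smooth stack over $\mO_K[1/2p]$ whose base change at each place is an explicit open substack $\Loc^\circ\subset\Loc$. We only remove the part lying over the closure of the multiple zeros of an adjoint $L$-function. If the quasi-split inner form of $G$ has semisimple relative rank at most one, nothing is removed (Theorem \ref{T:model}).
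\item For $\GL_2$ the whole stack descends to $\bZ[1/p]$ (Theorem \ref{T:GL2}). For $\GL_n$ with $n\geq3$ this is false in every characteristic, even over $\bQ$, and already for tame parameters on $\bP^1$ minus four points. On this curve no number field works for all $n$ (Theorem \ref{T:no}).
\item The whole stack has a model as in (2) for all $G$ if and only if the conjugacy class of Frobenius on $H^1$ of the curve, with coefficients in an irreducible compatible system, is independent of $\ell$ (Theorem \ref{T:iff}).
\end{enumerate}

All four statements are unconditional. We do not prove that the condition in (4) always holds. It follows from the conjectural semisimplicity of Frobenius, and already for $\GL_3$ it implies that Selmer coranks of elliptic curves are independent of $\ell$. The prime $2$ is inverted in (2) only because we use Zhu's theorem, which rests on de Jong's conjecture as proved in \cite{Ga}.

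Section \ref{S:lin} linearizes the action of Frobenius on deformations of a geometric local system. The use of weights for this purpose goes back to Pridham \cite{Pr}, and the contraction onto the geometrically semisimple locus is the main idea of \cite{GLR}. On an affine curve weights alone leave resonant terms; we remove them by a local-global argument that also works integrally. Section \ref{S:stack} proves (1). Section \ref{S:models} proves the other statements. The obstruction in (3) is a relative of Serre's observation that supersingular elliptic curves rule out a Weil cohomology with rational coefficients.

\section{Frobenius on the representation space}\label{S:lin}

Let $F$ be a global function field of characteristic $p$ with field of constants $\bF_q$, and let $G$ be a connected reductive group over $F$. Let $\LG=\hG\rtimes\Gamma$ be its $L$-group, with $\Gamma$ finite, and fix an embedding $\LG\subset\GL(V_0)$. Let $S$ be a non-empty finite set of places outside which $\Gamma$ is unramified, and let $Y$ be the complementary affine curve. We write its Weil group as $W=\pi\rtimes\sigma^{\bZ}$, where $\pi=\pi_1(\Yb)$ and $\sigma$ lifts the geometric Frobenius. We put $\deg\sigma=1$ and $W_d=\pi\rtimes\sigma^{d\bZ}$. A parameter is a continuous homomorphism $W\to\LG$ over $\Gamma$. Its \emph{type} is the family of the kernels of its restrictions to the wild inertia groups at the places of $S$.

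We fix a type, and write $\Loc$ for the corresponding open and closed part of the stack of \cite[\S3.4]{Zhu}. That stack is defined using the $C$-group, which may be replaced by $\LG$ if $G=\GL_n$, and in general after adjoining $q^{1/2}$ \cite[Remark 3.1]{Zhu}. Unless $G=\GL_n$, we tacitly adjoin $q^{1/2}$ to all coefficient rings. We write $\cl X$ for the classical truncation of $X$. Our starting point is \cite[Theorem 3.29 and its proof, Proposition 3.35]{Zhu}.

\begin{theorem}[Zhu]\label{T:Zhu}
Let $\ell\nmid2p$. Then $\Loc=\Loc^\Box/\hG$, where $\Loc^\Box$ is a quasi-smooth derived affine scheme of finite presentation over $\bZ_\ell$. The tangent complex of $\Loc$ at $\rho$ is $C^*(W,\hg_\rho)[1]$, and the residual pseudorepresentation of $\rho|_\pi$ is locally constant.
\end{theorem}

A homomorphism to $\LG(\kappa)$, with $\kappa$ algebraically closed, is \emph{semisimple} if it is $\hG$-conjugate to each of its limits under cocharacters of $\hG$. Such homomorphisms correspond to closed orbits, are determined up to conjugacy by their pseudorepresentations, and remain semisimple on normal subgroups; see \cite{Ri} and \cite[\S\S3, 6]{BMR}. A parameter is \emph{irreducible} if it factors through no proper parabolic subgroup of $\LG$. This is an open condition. An irreducible parameter is semisimple, and its centralizer is finite modulo the center of $\hG$. We also use Seshadri's theorem \cite{Se}: over our base rings, the invariants of a reductive group acting on an affine scheme of finite type are finitely generated, and they separate disjoint closed invariant subsets, also in geometric fibers.

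\subsection{Compatible systems}

By \cite[Theorem 1.4.1]{Dr} there are a pro-semisimple group $\hat\Pi$ over $\Qb$ with component group $\pi_1(Y)$ and, for each finite place $\la\nmid p$ of $\Qb$, a homomorphism
\[
\eta_\la:\pi_1(Y)\to\hat\Pi(\Qb_\la)
\]
which is universal among continuous homomorphisms with Zariski dense image in a possibly disconnected semisimple group. The class in $\hat\Pi/\!\!/\hat\Pi^\circ$ of each Frobenius element is a $\Qb$-point independent of $\la$. The quotients $\Pi$ of finite type with $\Pi^\circ$ simply connected are cofinal, and for these the Frobenius classes determine a Zariski dense homomorphism up to $\Pi^\circ$-conjugacy \cite[\S\S2--3]{Dr}. The Zariski closure of $\eta_\la(\pi)$ is the preimage $\hat R\subset\hat\Pi$ of $\pi$.

A representation of $\hat\Pi$ gives a compatible system on $Y$, pure of weight zero \cite[VII.6]{Laf}. Its semisimplified restrictions to the local Weil groups are independent of $\la$ \cite[9.8]{De1}. In particular, the type of $r\eta_\la$ is independent of $\la$ for any $r:\hat\Pi\to\LG$.

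\begin{lemma}\label{L:Xi}
There is a finite set $\Xi$ of homomorphisms $r:\hat\Pi\to\LG$ such that, for every $\la$, the $\rho_r=r\eta_\la$ are parameters of the fixed type, and for each semisimple parameter $\rho$ of this type over $\Qb_\la$ the restriction $\rho|_\pi$ is conjugate to $\rho_r|_\pi$ for exactly one $r\in\Xi$.
\end{lemma}

\begin{proof}
Let $B_0\subset B$ be the Zariski closures of $\rho(\pi)\subset\rho(W)$. Then $B$ is reductive, $B_0^\circ$ is semisimple \cite[1.3.9]{De2}, and $B/B_0$ is commutative. So the radical of $B^\circ$ maps isogenously onto $(B/B_0)^\circ$ and is central in $B$. Choose $z$ in it such that $z\rho(\sigma)$ has finite order in $B/B_0$. Then $z^{\deg}\rho$ has semisimple monodromy group and extends to $\pi_1(Y)$ \cite[1.3.14]{De2}. It is therefore conjugate to $r\eta_\la$ for some $r$ defined over $\Qb$.

Let $\Xi$ be a set of representatives of the $r$ of the fixed type, modulo conjugacy of their restrictions to $\hat R$. By \cite{Laf} there are, up to twist, finitely many irreducible local systems of bounded rank and ramification. So these restrictions factor through one semisimple group of finite type. Such a group has finitely many conjugacy classes of homomorphisms to $\LG$.
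\end{proof}

We fix a quotient $\Pi$ of finite type, with $\Pi^\circ$ simply connected, through which all $r\in\Xi$ factor. Let $R$ be the image of $\hat R$. The group $\Pi/R$ is finite cyclic, generated by $\sigma$.

\begin{notation}\label{N}
From now on $K$ is a number field and $N$ is a multiple of $2p$. Both will be enlarged finitely many times, independently of $\la$. We write $\mO_\la$ for the ring of integers of $K_\la$, and
\[
\La \text{ stands for } K_\la \text{ with }\la\nmid 2p,\quad\text{or for } \mO_\la\text{ with }\la\nmid N .
\]
The finitely many groups, representations, schemes and maps of finite type over $\Qb$ that occur are spread out over $\mO_K[1/N]$ and then base changed to $\La$, usually without change of notation. All Frobenius eigenvalues that occur will lie in a finite set of Weil numbers independent of $\la$, in which we include $1$. We choose $N$ so that two of them with different weights are never congruent at a place prime to $N$. Thus our $\La$-modules decompose by weight, and $1-\phi$ is invertible for each such operator $\phi$ without eigenvalues of weight zero.
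\end{notation}

\begin{lemma}\label{L:int}
\begin{enumerate}
\item After conjugation, $\eta_\la$ takes values in $\Pi(\La)$.
\item Let $V$ be a representation of $R$. For $\la\nmid N$ its reduction $\overline V$ is a semisimple $\pi$-module, and $\overline V{}^\pi$ is the reduction of $V^R$. The modules $H^*(\Yb,V_\La)$ and $H_c^*(\Yb,V_\La)$ are free and commute with reduction.
\item Let $V$ be a representation of $\Pi$. The characteristic polynomials of $\sigma$ on these modules are independent of $\la$. The weights are $\geq1$ on $H^1$ and $\le1$ on $H^1_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
The compact image of $\eta_\la$ fixes the barycenter of a facet in the building of $\Pi^\circ$. After a finite extension this point is conjugate to the standard hyperspecial vertex (compare \cite[Lemma 2.4]{Lar}). So for $\la\nmid N$ we may assume that the image lies in $\Pi(\Zb_\la)$.

An absolutely irreducible compatible system can be realized over the completions of one number field \cite{Ch}, and its reduction is absolutely irreducible at almost all places \cite[\S6.3]{BGP}. Apply this over a sufficiently divisible constant field extension and use Clifford's theorem. We find that a given irreducible representation of $R$ stays irreducible under $\pi$ modulo $\la\nmid N$. A non-trivial one stays non-trivial, since characters of $R$ have finite order. This proves the first assertion of (2). The second follows from $H^2(\Yb,-)=0$ and duality. Part (3) follows from the trace formula, duality and \cite[3.3]{De2}.

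It remains to descend $\eta_\la$. The $\Pi^\circ$-invariant functions on a component of $\Pi$ are generated by finitely many characters of the subgroup that this component generates. Applying \cite[VII.6]{Laf} on the corresponding covers of $Y$, we may assume that all Frobenius classes in $\Pi/\!\!/\Pi^\circ$ are $K$-rational. Then the $\Pi^\circ$-conjugacy class of $\eta_\la$ is stable under $\on{Gal}(\Qb_\la/K_\la)$.

Choose $\ga_1,\dots,\ga_m$ whose images topologically generate the image of $\eta_\la$. Let $V_1,\dots,V_a$ be irreducible representations of $\Pi$ with faithful sum, and let $\Pi'$ be the image of $\Pi^\circ$ in $\prod\on{PGL}(V_i)$. For $\la\nmid N$ the $\eta_\la(\ga_j)$ generate each algebra $\End(V_i)$ over $\Zb_\la$. So the orbit map $\Pi'\to\Pi^m$ of this tuple is a closed immersion. Its image is the closure of its Galois stable generic fiber. It therefore descends to a smooth $\mO_\la$-scheme which is homogeneous under $\Pi^\circ$. By Lang's theorem and Hensel's lemma this scheme has an $\mO_\la$-point. The finitely many remaining places are dealt with by enlarging $K$.
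\end{proof}

\subsection{Local monodromy}

Let $v\in S$, with Weil group $W_v$, inertia group $I_v$, geometric Frobenius $\Phi$ and tame character $t_\ell:I_v\to\bZ_\ell$. By Grothendieck's monodromy theorem, the formula
\begin{equation}\label{E:WD}
\Phi^ai\mapsto\tau(\Phi^ai)\exp(t_\ell(i)\nu)\qquad(i\in I_v)
\end{equation}
identifies continuous $\ell$-adic homomorphisms of $W_v$ with pairs $(\tau,\nu)$. Here $\tau$ is a homomorphism with $\tau(I_v)$ finite, and $\nu$ is nilpotent, fixed by $\tau(I_v)$, and satisfies $\Ad\tau(\Phi)\nu=q_v^{-1}\nu$. Suppose that $\ell$ does not divide $e=|\tau(I_v)|$ and is so large that $\exp$ and $\log$ are integral. Since $i^e$ maps to $\exp(e\,t_\ell(i)\nu)$, the homomorphism is then integral if and only if $\tau$ and $\nu$ are.

Let $(\tau_0,\nu_0)$ be the pair attached to $\eta_\la$. The number $e$, and the eigenvalues of $\tau_0(\Phi)$ on any representation of $\Pi$, are independent of $\la$. The next lemma is proved by Deligne's tensor power argument; see \cite{It} for related torsion statements.

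\begin{lemma}\label{L:WM}
Let $V$ be a representation of $\Pi$, and let $V_\La=\bigoplus V^{(i)}$ be its decomposition by the weights of $\tau_0(\Phi)$. Then $\nu_0^i:V^{(i)}\to V^{(-i)}$ is bijective for $i\geq0$.
\end{lemma}

\begin{proof}
Over $K_\la$ this is \cite[1.8.4]{De2}. For $\la\nmid N$, decompose $\overline V$ into homogeneous Jordan strings $x,\nu_0x,\dots,\nu_0^mx$. If $x$ has weight $b$, the string is centered at $b-m$. We must show that all centers are zero. The weights of $V$ add up to zero, so it is enough to exclude $b-m\geq1$.

In that case $\sum_i(-1)^i\nu_0^ix\otimes\nu_0^{m-i}x$ is a non-zero vector of weight $\geq2$ in $\overline V{}^{\otimes2}$, killed by $\nu_0$. Let $Q$ be the space of all vectors of this weight killed by $\nu_0$. The product of the translates of a non-zero vector is a non-zero $\tau_0(I_v)$-invariant in $\Sym^eQ$, and it lifts to an invariant in $Q^{\otimes e}$. So for $P=\overline V{}^{\otimes2e}$, the space $P^{I_v}$ has a Frobenius eigenvalue which is the reduction of a Weil number of weight $\geq2$. But there is an exact sequence
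\[
H^0(\Yb,P)\to\textstyle\bigoplus_{\bar v}P^{I_{\bar v}}\to H^1_c(\Yb,P),
\]
where $\bar v$ runs over the geometric points above $S$. By Lemma \ref{L:int} the eigenvalues on the outer terms are reductions of fixed Weil numbers of weight $\le1$. This is impossible for $\la\nmid N$.
\end{proof}

\subsection{Linearization}\label{SS:lin}

Fix $r\in\Xi$ and put $\rho=\rho_r$. Let $C\subset\hG$ be the centralizer of $r(R)$, a possibly disconnected reductive group. Conjugation by $\rho(\sigma)$ is an automorphism $\theta$ of $C$. It depends only on the image of $\sigma$ in $\Pi/R$, so it has finite order and is independent of $\la$. Let $\phi$ be the action of $\sigma$ on $U_\La=H^1(\pi,\hg_\La)$. We have $\phi g=\theta(g)\phi$ for $g\in C$, and $\phi$ has weights $\geq1$.

Let $V$ run over representatives of the $\sigma$-orbits of irreducible constituents of $\hg|_R$. If the orbit has length $d$, we extend $V$ to the subgroup of index $d$ in $\Pi$ that contains $R$; this is possible as $\Pi/R$ is cyclic. Then
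\begin{equation}\label{E:U}
U_\La=\bigoplus_V\Ind_{C\rtimes\phi^{d\bZ}}^{C\rtimes\phi^{\bZ}}\bigl(H^1(\pi,V_\La)\otimes\Hom_R(V,\hg)\bigr).
\end{equation}
Hence $U_\La$ is the base change of a representation $U$ of $C$ over $K$. The operator $\phi$ depends on $\la$ only through the matrices
\[
A_{V,\la}=\bigl(\sigma^d\mid H^1(\pi,V_\La)\bigr),
\]
whose characteristic polynomials do not depend on $\la$.

Let $M_j=(\Sym^jU^*\otimes\hg)^C$ be the space of equivariant maps $U\to\hg$ that are homogeneous of degree $j$. Let $\mK_k$ be the unipotent group whose Lie algebra is $\bigoplus_{j\geq1}M_j/\bigoplus_{j>k}M_j$. Over $\La$ the group $W$ acts on these objects by
\[
w\cdot f=\Ad\rho(w)\circ f\circ\phi^{-\deg w}.
\]
Thus $M_j$ is a direct sum of pure Weil sheaves of weights $\le-j$. Note that $H^1(\pi,M_1)=\End_C(U)_\La$.

\begin{prop}\label{P:lin}
Fix $k\geq1$. After enlarging $N$, there is for every $\La$ a continuous cocycle $c:W\to\mK_k(\La)$ whose image in $H^1(\pi,M_1)$ is the identity of $U$.
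\end{prop}

\begin{proof}
For $k=1$ this holds because $H^1(W,M_1)\to H^1(\pi,M_1)^\sigma$ is surjective. Let $k\geq2$ and suppose that $c$ is given with values in $\mK_{k-1}(\La)$. The obstruction to lifting it lies in $H^2(W,M_k)=H^1(\pi,M_k)_\sigma$. Consider the exact sequence
\[
H^1_c(\Yb,M_k)\to H^1(\pi,M_k)\to\textstyle\bigoplus_{\bar v}H^1(I_{\bar v},M_k)\to (M_k)_\pi(-1)\to0 .
\]
The first term has weights $\le1-k<0$, so it has no $\sigma$-coinvariants. We have $H^1(I_{\bar v},M_k)=(M_k)_{I_{\bar v}}(-1)$ and $M_k^\pi\cong(M_k)_\pi$. So the last map has a $\sigma$-equivariant section, namely the diagonal divided by the number of points $\bar v$. Taking coinvariants, we see that
\[
H^2(W,M_k)\to\textstyle\bigoplus_{v\in S}H^2(W_v,M_k)
\]
is injective. It is therefore enough to lift $c|_{W_v}$ for each $v\in S$.

Put $\mE_0=\Pi\times_{\Pi/R}\bZ$ and $\mE_j=\mK_j\rtimes\mE_0$. Cocycles with values in $\mK_j$ are the same as lifts to $\mE_j$ of the homomorphism $(\eta_\la,\deg)$. By \eqref{E:WD}, $c|_{W_v}$ corresponds to a pair $(\tau,\nu)$ for $\mE_{k-1}$ lifting $(\tau_0,\nu_0)$. It is defined over $\La$, as $\tau(I_v)\cong\tau_0(I_v)$. Write $\nu=\nu_0+\dots+\nu_{k-1}$ with $\nu_j\in M_j$ for $j\geq1$. We claim that $\tau=\tau_0$ after conjugation by an element of $\mK_{k-1}(\La)$. Granting this, the same expression $(\tau_0,\nu_0+\dots+\nu_{k-1})$ is a pair for $\mE_k$, and it gives the required lift.

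Suppose that $\tau$ agrees with $\tau_0$ in $\mE_{j-1}$. In $\mE_j$ they differ by a cocycle with values in $M_j$. After conjugation it vanishes on $I_v$, since $e$ is invertible. Let $x$ be its value at $\Phi$, and let $W_v$ act on $M_j$ through $\tau_0$. Then $x$ and $\nu_j$ are fixed by $I_v$. The part of degree $j$ of the relation $\Ad\tau(\Phi)\nu=q_v^{-1}\nu$ reads
\begin{equation}\label{E:rel}
\nu_0x=(q_v\Phi-1)\nu_j .
\end{equation}
We need $x\in(\Phi-1)M_j^{I_v}$. We may project to a pure summand of $M_j$, of weight $-w<0$. As $\Phi-1$ is invertible on the parts of non-zero $\Phi$-weight, we may also assume that $x$ has $\Phi$-weight $0$ and $\nu_j$ has $\Phi$-weight $-2$. By Lemma \ref{L:WM} for $\hg$, the map $\nu_0^w$ is a bijection from $\Phi$-weight $0$ to $\Phi$-weight $-2w$ on this summand. Let $y$ be the element of $\Phi$-weight $0$ with $\nu_0^wy=\nu_0^{w-1}\nu_j$; it is fixed by $I_v$. From \eqref{E:rel} and $\nu_0\Phi=q_v\Phi\nu_0$ we get
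\[
\nu_0^wx=(q_v^w\Phi-1)\nu_0^{w-1}\nu_j=\nu_0^w(\Phi-1)y .
\]
So $x=(\Phi-1)y$, and the claim follows by induction on $j$.
\end{proof}

\section{The stack of global Langlands parameters}\label{S:stack}

In this section we turn the cocycles of Proposition \ref{P:lin} into equations for $\Loc$.

\subsection{The equations}

For $r\in\Xi$ define a derived zero locus over $\La$, and its quotient, by
\[
\mL_r^\Box=\{(s,u)\in C\times U\mid s\phi u=u\},\qquad\mL_r=\mL_r^\Box/C,
\]
where $g(s,u)=(gs\theta(g)^{-1},gu)$. So $\mL_r$ is the stack $(U/C)^\phi$ of fixed points of $\phi$ on $U/C$. We call $C\times\{0\}$ the zero section. For $s\in C$ let $\rho_{r,s}$ be the parameter that agrees with $\rho_r$ on $\pi$ and sends $\sigma$ to $s\rho_r(\sigma)$.

\begin{theorem}\label{T:eq}
There are a number field $K$ and an integer $N$ with the following property. For $\La=K_\la$ with $\la\nmid2p$, and for $\La=\mO_\la$ with $\la\nmid N$, there is an isomorphism of derived stacks
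\[
\Psi:\bigsqcup_{r\in\Xi}\mL_r\xrightarrow{\ \cong\ }\Loc\otimes\La
\]
which sends $(s,0)\in\mL_r^\Box$ to $\rho_{r,s}$.
\end{theorem}

The proof is given in \S\ref{SS:proof}, after three lemmas on orbits. We let $\kappa$ denote an algebraic closure of either the fraction field or the residue field of $\La$.

\subsection{Closed orbits}

\begin{lemma}\label{L:zero}
For $(s,u)\in\mL_r^\Box(\kappa)$, the orbit closures of $(s,u)$ and $(s,0)$ meet. In particular all closed orbits lie in the zero section. If $\La=K_\la$, restriction to the zero section identifies the ring of functions on $\cl\mL_r$ with $\La[C]^C$.
\end{lemma}

\begin{proof}
Grade the ring of invariant functions on $C\times U$ by the degree in $U$. Its ideal of elements of positive degree is generated by a space
\[
J'=\textstyle\bigoplus_{1\le j\le a}(P\otimes\Sym^jU^*)^C,
\]
where $P\subset K[C]$ is finite dimensional and stable under $C$ and $\theta$. By finite generation, this remains true over $\mO_K[1/N]$. The automorphism $\tilde\phi(s,u)=(\theta(s),\phi u)$ acts on $J'_\La$ with negative weights, so $1-\tilde\phi^*$ is bijective there. On $\cl\mL_r^\Box$ we have $s\cdot\tilde\phi(s,u)=(s,u)$. Hence $f-\tilde\phi^*f$ vanishes on it for every invariant $f$, and so does $J'$. The assertions follow from Seshadri's theorem, and from the exactness of invariants in characteristic zero.
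\end{proof}

\begin{lemma}\label{L:res}
Over $\kappa$, the homomorphisms $\rho_r|_\pi$ are semisimple and pairwise non-conjugate, and the scheme-theoretic centralizer of $\rho_r|_\pi$ is $C_\kappa$. The restriction to $\pi$ of every semisimple $\kappa$-point of $\Loc$ is conjugate to one of them.
\end{lemma}

\begin{proof}
By Lemma \ref{L:Xi} we may assume that $\kappa$ has characteristic $\ell$. Apply Lemma \ref{L:int}(2) to $\End(V_0)$, with $R$ acting through a pair $r,r'$. It shows that the transporter from $\rho_r|_\pi$ to $\rho_{r'}|_\pi$, which is the intersection of $\hG$ with the invariants, is the reduction of the transporter from $r|_R$ to $r'|_R$. This gives non-conjugacy and the centralizers. The $\pi$-module $\hg_\kappa$ is semisimple, so it does not change when we pass to a limit of $\rho_r|_\pi$. The centralizer of the limit thus has dimension at most $\dim\hg_\kappa^\pi=\dim C$. So the limit is not in the boundary of the orbit, and $\rho_r|_\pi$ is semisimple.

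Let $\bar\rho$ be a semisimple $\kappa$-point. We show that it lifts to characteristic zero, by the dimension count of \cite{dJ}. Replacing $G$ by a Levi subgroup of its quasi-split inner form, we may assume for this purpose that $\bar\rho$ is irreducible. Then all nearby points of $\Loc^\Box_\kappa$ are irreducible, so their restrictions to $\pi$ are semisimple. By Theorem \ref{T:Zhu} these restrictions are conjugate to $\bar\rho|_\pi$. The extensions of $\bar\rho|_\pi$ to $W$ form a torsor under its centralizer, so $\Loc^\Box_\kappa$ has dimension at most $\dim\hG$ at $\bar\rho$. On the other hand $C^*(W,\hg)$ has Euler characteristic zero. Hence $\Loc^\Box$ is locally cut out by $a$ equations in a smooth scheme of relative dimension $a+\dim\hG$. No component through $\bar\rho$ can then lie in the special fiber, and $\bar\rho$ lifts to $\Zb_\la$.

The lift has the same type, as the type is locally constant. By Lemma \ref{L:Xi} its restriction to $\pi$ has the pseudorepresentation of some $\rho_r|_\pi$. Therefore the semisimple homomorphisms $\bar\rho|_\pi$ and $\rho_r|_\pi$ are conjugate over $\kappa$.
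\end{proof}

The last lemma is a variant of Luna's fundamental lemma \cite{Lu}.

\begin{lemma}\label{L:Luna}
Let $f:X\to X'$ be an equivariant \'etale map of affine $\hG$-schemes of finite type over $\kappa$. Let $X_0\subset X$ be a closed invariant subscheme containing all closed orbits. Suppose that $f|_{X_0}$ is a closed immersion whose image contains all closed orbits. Then $f$ is an isomorphism.
\end{lemma}

\begin{proof}
It is enough to show that $f$ is bijective. So we may replace $X'$ by a reduced fiber of $X'\to X'/\!\!/\hG$, and $X$ by its preimage. Then $X$ is reduced, each of $X$ and $X'$ has one closed orbit, and $f$ identifies these orbits $O$ and $O'$. Let $\overline X$ be the normalization of $X'$ in $X$. It is finite over $X'$ and contains $X$ as a dense invariant open subset. Since $\kappa[\overline X]^{\hG}\subset\kappa[X]^{\hG}=\kappa$, it has only one closed orbit. By finiteness every orbit above $O'$ is closed. So $O$ is the only closed orbit of $\overline X$, and the only orbit above $O'$. It follows that $\overline X\setminus X$ is empty. Thus $f$ is finite \'etale. Its degree is one along $O'$, and hence everywhere.
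\end{proof}

\subsection{The comparison map}\label{SS:proof}

\begin{proof}[Proof of Theorem \ref{T:eq}]
Let $\mM$ be the stack of strongly continuous homomorphisms $\pi\to\LG$ over $\Gamma$, modulo $\hG$ \cite[\S2.4]{Zhu}. Its tangent complex is $C^*(\pi,\hg)[1]$. The natural map $\Loc\to\mM^\sigma$ is an isomorphism. Indeed, it is one on classical points, and on tangent complexes by Hochschild--Serre, so the Postnikov argument of \emph{loc.\ cit.} applies. We fix $r$ and use the notation of \S\ref{SS:lin}.

\emph{Step 1: reduction to the null cone.} Choose $a$ such that $J=\bigoplus_{1\le j\le a}(\Sym^jU^*)^C$ generates the algebra $K[U]^C$. Let $\mathfrak a=J\cdot K[U]$, let $\mN_j=\on{Spec}K[U]/\mathfrak a^j$, and let $\mN=U\times_{J^*}\{0\}$ be the derived null cone. The normalizer $\mA$ of the image of $C$ in $\GL(U)$ acts on all of these, and $\phi\in\mA(\La)$. As $\phi$ has positive weights on $J^*$, its derived fixed locus there is $\{0\}$. Fixed points commute with fiber products, so
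\[
\mL_r=(\mN/C)^\phi .
\]

The map $\mN\to U$ factors $\mA$-equivariantly through $\mN_j$ for some $j\geq2$. To see this, represent $\mN$ by the Koszul complex $K[U]\otimes\wedge^\bullet J$. For large $j$ the differential graded ideal $\bigoplus_i\mathfrak a^{j-i}\otimes\wedge^iJ$ is acyclic, because it is the part of degree $j$ of the Koszul complex of the Rees algebra of $\mathfrak a$ on its generators $J$ of degree one. The quotient by this ideal is an algebra over $K[U]/\mathfrak a^j$, as required. Since $\mN$ is truncated, the factorization $\mN/\mA\to\mN_j/\mA\to U/\mA$ spreads out over $\mO_K[1/N]$.

\emph{Step 2: construction of $\Psi$.} Modules of covariants are finite over the ring of invariants. So there is $k\geq1$ such that the graded algebra $(K[\mN_j]\otimes\End V_0)^C$ vanishes in degrees $>k$. The exponential series therefore defines a homomorphism from $\mK_k$ to the group of $C$-equivariant maps $\mN_j\to\hG$, and this also spreads out. Take $c$ as in Proposition \ref{P:lin}. For $u\in\mN_j$ and $\ga\in\pi$ put
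\[
\rho_u(\ga)=c(\ga)(u)\,\rho(\ga),\qquad h(u)=c(\sigma)(\phi u)\,\rho(\sigma).
\]
The cocycle relation says that $\rho_u$ is a homomorphism and that
\[
h(u)\rho_u(\ga)h(u)^{-1}=\rho_{\phi u}(\sigma\ga\sigma^{-1}).
\]
For $g\in C$ we have $\rho_{gu}=g\rho_ug^{-1}$ and $h(gu)=\theta(g)h(u)g^{-1}$. The matrix entries of $\rho_u$ vary continuously in a finite $\La$-module, so the family is strongly continuous. We obtain a map $\mN_j/C\to\mM$ which intertwines $\phi$ and $\sigma$. Passing to fixed points gives
\[
\Psi_r:\mL_r=(\mN/C)^\phi\to(\mN_j/C)^\phi\to\mM^\sigma=\Loc\otimes\La .
\]
It sends $(s,u)$ to the parameter given by $\rho_u$ and $\sigma\mapsto sh(u)$. In particular it sends $(s,0)$ to $\rho_{r,s}$. By Lemma \ref{L:zero} the whole image has the fixed type.

\emph{Step 3: $\Psi_r$ is \'etale.} Over $\kappa$, the tangent complex of $\mN/C$ at $0$ has cohomology
\[
\on{Lie}C,\qquad\ker(U\to J^*),\qquad\on{coker}(U\to J^*)
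\]
in degrees $-1,0,1$, where $U\to J^*$ is the differential at $0$. By Lemma \ref{L:int}, that of $\mM$ has cohomology $\on{Lie}C$, $U$, $0$. By the normalization of $c$, the map between them is the identity in degree $-1$ and the inclusion in degree $0$. So the cohomology of its cone is built from subquotients of $J^*$. On these $s\phi$ acts as $\phi$, and $1-s\phi$ is invertible. The tangent complex of a fixed point stack at $(s,0)$ is the fiber of $1-s\phi$. Hence $\Psi_r$ is \'etale along the zero section. The non-\'etale locus is closed and invariant, so it is empty by Lemma \ref{L:zero}.

\emph{Step 4: $\Psi$ is an isomorphism.} The framed version of $\Psi$ is an \'etale map of derived affine schemes
\[
\textstyle\bigsqcup_r\hG\times^C\mL_r^\Box\to\Loc^\Box\otimes\La .
\]
It is enough to show that it is an isomorphism on classical fibers over each $\kappa$. We apply Lemma \ref{L:Luna} with $X_0=\bigsqcup_r\hG\times^C(C\times\{0\})$, which contains all closed orbits by Lemma \ref{L:zero}. By Lemma \ref{L:res}, evaluation at suitable elements $\ga_1,\dots,\ga_m\in\pi$ embeds $\bigsqcup_r\hG/C$ as a closed subscheme of $(\LG)^m$. Evaluation at $\ga_1,\dots,\ga_m,\sigma$ is then a closed immersion on $X_0$, and hence so is $X_0\to\cl\Loc^\Box_\kappa$. Its image consists of all parameters whose restriction to $\pi$ is conjugate to some $\rho_r|_\pi$. By Lemma \ref{L:res} again, it contains all closed orbits.
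\end{proof}

\begin{remark}\label{R:rat}
The theorem holds for any choice of the representatives $r$ and of the cocycles. Suppose that $\Pi$, $r$ and $U$ are defined over a number field $E$, and that $\eta_\la$ and the identification $U_\La=H^1(\pi,\hg_\La)$ are defined over its completions. Then so is $\Psi_r$. Indeed, its construction enlarges $N$ but not the field, since decompositions by weight are Galois invariant.
\end{remark}

\section{Models independent of $\ell$}\label{S:models}

We now ask whether the stacks for different $\ell$ come from a single stack. We require that the Hecke eigenvalues match.

\begin{definition}\label{D:model}
Let $K$ be a number field and $N_0$ a multiple of $p$. A \emph{model} of $\Loc$ over $\mO_K[1/N_0]$ is a quasi-smooth algebraic stack $\mX$ of finite presentation over this ring, with isomorphisms
\[
\mX\otimes\mO_\la\cong\Loc\otimes\mO_\la\qquad\text{for all }\la\nmid N_0,
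\]
subject to the following condition. For each class function $f\in\bZ[\LG]$ and each closed point $x\in Y$, the functions $\rho\mapsto f(\rho(\Fr_x))$ on the stacks $\cl\Loc\otimes K_\la$ come from one function on $\cl\mX\otimes K$. Models of a family of open substacks of $\Loc$ are defined in the same way.
\end{definition}

We will use formal gluing. Let $N_0\mid N$, and let $\la$ run over the places dividing $N$ but not $N_0$. The map $\mO_K[1/N_0]\to\prod\mO_\la$ is flat and is an isomorphism modulo $N$. So a complex of modules over $\mO_K[1/N_0]$ is the same as a complex over $\mO_K[1/N]$ and complexes over the $\mO_\la$, identified over the $K_\la$ \cite[\S7.4]{SAG}. The inverse functor is the fiber product, and it is $t$-exact. Hence the same holds for derived affine schemes with a $\hG$-action. Finite presentation and quasi-smoothness pass to the glued scheme by flat descent.

\subsection{General reductive groups}

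Let $\rho$ be a semisimple parameter over $\Qb_\ell$. Let $\Ad^\infty\rho$ be the quotient of $\hg_\rho$ by its largest subrepresentation on which $\pi$ acts through a finite group. We call $\rho$ \emph{exceptional} if $1$ is a multiple root of the characteristic polynomial of $\sigma$ on $H^1(\pi,\Ad^\infty\rho)$. By duality, this means that $L(Y,\Ad^\infty\rho,z)$ has a multiple zero at $z=1$. Let $\Loc^\circ\subset\Loc$ be the union of the loci $f\neq0$, where $f$ runs over the functions on $\cl\Loc$ that vanish at all exceptional parameters.

\begin{lemma}\label{L:exc}
The stack $\Loc^\circ$ contains every irreducible parameter over $\Qb_\ell$ or $\overline\bF_\ell$, and every parameter over $\Qb_\ell$ whose adjoint representation is pure. If the quasi-split inner form of $G$ has semisimple $F$-rank at most one, then $\Loc^\circ=\Loc$.
\end{lemma}

\begin{proof}
A pure adjoint representation has weight zero, so its $H^1$ has no eigenvalue $1$. Suppose that $\rho_{r,s}$ is irreducible over $\Qb_\ell$, and let $m$ be the order of $\theta$. Then $\phi^m$ is central in $C\rtimes\phi^\bZ$, and $(s\phi)^m=g\phi^m$ for some $g\in C$ which centralizes $\rho_{r,s}$. So $g$ acts on $U$ with finite order, and $s\phi$ has weights $\geq1$. Thus exceptional parameters lie in the closed locus of reducible parameters. Also, a $\Qb_\ell$-point lies in $\Loc^\circ$ as soon as its semisimplification is not exceptional, since exceptionality is cut out by invariant functions of $s$. The first assertion follows, using Seshadri's theorem over $\overline\bF_\ell$. In rank at most one, a reducible semisimple parameter factors through the $L$-group of a torus. Its geometric monodromy is then finite, so $\Ad^\infty\rho=0$.
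\end{proof}

For an irreducible representation $V$ of $\hat R$, extended to $W_d$ as in \S\ref{SS:lin}, we consider the following condition.
\begin{itemize}
\item[(J)] For some number field $K$ there is a matrix over $K$ which is conjugate to $A_{V,\la}$ over $K_\la$ for all $\la\nmid2p$, and over $\mO_\la$ for almost all $\la$.
\end{itemize}
If all $A_{V,\la}$ are semisimple over $K_\la$, they satisfy one separable polynomial, and (J) holds with a diagonal matrix. This is the case when $V$ has finite monodromy. Indeed, $H^1(\pi,V)$ is then a summand of the $H^1$ of a curve. Frobenius is semisimple on the part of weight one by Weil, and the part of weight two lies in a twisted permutation module.

\begin{theorem}\label{T:model}
For every $G$ and every type there is a number field $K$ such that $\Loc^\circ$ has a model over $\mO_K[1/2p]$. The same holds for $\Loc$ itself if the quasi-split inner form of $G$ has semisimple $F$-rank at most one, or if every $V$ occurring in \eqref{E:U} satisfies \emph{(J)}.
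\end{theorem}

\begin{proof}
Suppose first that (J) holds. By \eqref{E:U} each pair $(U_\La,\phi)$ is then the base change of one pair over $\mO_K[1/N]$. So the same is true of $\bigsqcup_r\hG\times^C\mL_r^\Box$. For each $\la\mid N$ prime to $2p$, we glue this scheme to $\Loc^\Box\otimes\mO_\la$ by means of Theorem \ref{T:eq} over $K_\la$. Let $\mX$ be the quotient of the result by $\hG$. For $\la\nmid N$ the required isomorphism is Theorem \ref{T:eq} over $\mO_\la$. By Lemma \ref{L:zero}, the function $f(\rho(\Fr_x))$ corresponds to
\[
s\mapsto f\bigl(s\,\theta(s)\cdots\theta^{\deg x-1}(s)\;r\eta_\la(\Fr_x)\bigr).
\]
As $r(\Pi^\circ)$ commutes with $C$, this depends only on the class of $\eta_\la(\Fr_x)$ in $\Pi/\!\!/\Pi^\circ$, and so not on $\la$. Thus $\mX$ is a model.

In general, decompose $U_\La=U'\oplus U''$ as follows. The summand $U''$ collects, for the $V$ with infinite monodromy, the contributions to \eqref{E:U} of the generalized eigenspaces of $A_{V,\la}$ of dimension at least two. On the remaining generalized eigenspaces $A_{V,\la}$ is scalar. So $(U',\phi)$ and the corresponding zero locus $\mL_r'^{\Box}\subset C\times U'$ are defined over $\mO_K[1/N]$, independently of $\la$.

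The semisimplification of each term of \eqref{E:U} is independent of $\la$. Hence so are the function $\Delta(s)=\det(1-s\phi\mid U'')$ and the closed subset $Z\subset\bigsqcup_rC/\!\!/C$, defined over $K$, of exceptional parameters. Every eigenvalue of $s\phi$ on $U''$ is multiple, so $\Delta$ is invertible outside $Z$. After enlarging $N$, it is invertible over $\mO_K[1/N]$ outside the closure of $Z$. Where $\Delta$ is invertible we have $\mL_r^\Box=\mL_r'^\Box$.

Let $B_N=\prod_r\mO_K[1/N][C]^C$. For $\la\mid N$ prime to $2p$, let $B_\la$ be the ring of functions on $\cl\Loc\otimes\mO_\la$. These rings agree over $K_\la$ by Lemma \ref{L:zero}, so they glue to a finitely generated $\mO_K[1/2p]$-algebra $B$. Let $f\in B$ vanish on $Z$. The loci $f\neq0$ in $\bigsqcup_r\hG\times^C\mL_r'^\Box$ and in the $\Loc^\Box\otimes\mO_\la$ are affine and $\hG$-stable, and they are identified over $K_\la$. We glue them, take the union over all such $f$, and divide by $\hG$. The base change to $\mO_\la$ is $\Loc^\circ\otimes\mO_\la$. For $\la\mid N$ this is the definition. For $\la\nmid N$ it holds because invariant functions take the same value at $(s,u)$ and $(s,0)$, by Lemma \ref{L:zero}. The Hecke eigenvalues match as before. The case of rank at most one now follows from Lemma \ref{L:exc}.
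\end{proof}

\subsection{The group $\GL_2$}

Here no extension of scalars is needed, and the prime $2$ can be included.

\begin{theorem}\label{T:GL2}
For $G=\GL_1$ or $\GL_2$ and every type, $\Loc$ has a model over $\bZ[1/p]$. Taking the disjoint union over all types gives one quasi-smooth stack over $\bZ[1/p]$ whose base change to $\bZ_\ell$ is Zhu's stack, for every $\ell\neq p$.
\end{theorem}

\begin{proof}
We treat $\GL_2$; the first case below also covers $\GL_1$. The hypothesis $\ell>2$ enters \cite[\S3.4]{Zhu} only through de Jong's conjecture. For $\GL_2$ it is needed in rank at most two, where it is proved in \cite{dJ}. So Theorems \ref{T:Zhu} and \ref{T:eq} hold at $\la\mid2$ as well, the latter with $\La=K_\la$.

By \cite[VII.6]{Laf}, the group $\on{Gal}(\Qb/\bQ)$ acts on compatible systems through their Frobenius traces, and hence on $\Xi$. Choose $r$ in an orbit, and let $E$ be the fixed field of its stabilizer. Let $\La$ now stand for $E_\la$ with $\la\nmid p$, or for its ring of integers with $\la\nmid N$. We will find a stack over $\mO_E[1/N]$ with maps to $\Loc\otimes\La$ which, after extension of scalars, are isomorphisms onto the part indexed by $r$. Regard these stacks as stacks over $\bZ[1/N]$ and take their union over the orbits. This union is isomorphic to $\Loc$ over $\bQ_\ell$ for all $\ell\neq p$, and over $\bZ_\ell$ for $\ell\nmid N$. We then conclude as in the first paragraph of the proof of Theorem \ref{T:model}.

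Suppose that $\rho_r|_\pi$ is irreducible. Then $C=\bG_m$ acts trivially on $U$, so $\mL_r$ is its zero section. The conjugates of $\rho_r$ over $E$ are twists of it by characters $z^{\deg}$, and the constants $z$ form a cocycle. By Hilbert's Theorem 90, some twist $\rho$ has its traces in $E$. The $E_\la$-span of $\rho(W)$ is then a quaternion algebra. For $\la\nmid N$ the integral span is an Azumaya algebra by Lemma \ref{L:int}(2), so it is split. Choose a quaternion algebra over $E$ with these completions at all $\la\nmid p$, correcting the sum of the invariants at a place above $p$. Let $\mG$ be the gerbe of its modules of rank two, spread out over $\mO_E[1/N]$. We take $\bG_m\times\mG$, with the map $(z,P)\mapsto P\otimes z^{\deg}$.

Otherwise $\rho_r|_\pi=\chi_1\oplus\chi_2$ with $\chi_1,\chi_2$ of finite order, and $E$ is generated by the values of $\chi_1+\chi_2$. We may choose a representative $\rho$ with finite image in $\GL_2(E)$, as follows.
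\begin{itemize}
\item If $\chi_1=\chi_2$, put $\rho(\sigma)=1$. Then $C=\GL_2$ and $U_\La=H^1(\pi,\La)\otimes\mathfrak{gl}_2$.
\item If $\chi_1\neq\chi_2$, the image of $\pi$ spans a quadratic \'etale algebra $E'$ over $E$, with involution $\iota$. Let $\pi$ act on $E'$ by multiplication, so that $C=\on{Res}_{E'/E}\bG_m$. If $\sigma$ fixes $\chi_1$, put $\rho(\sigma)=1$. Then $U_\La=H^1(\pi,E'_\La)\oplus H^1(\pi,E'_\La\iota)$. The map $\phi$ is $E'$-linear, and $s\in C$ acts on the two summands by $1$ and $s/\iota(s)$.
\item If $\sigma$ exchanges $\chi_1$ and $\chi_2$, put $\rho(\sigma)=\iota$.
\end{itemize}
In the first two cases Frobenius is semisimple on the cohomology groups displayed. Its characteristic polynomials have coefficients in $E$, respectively $E'$, and are independent of $\la$. A torsion free module over a finite \'etale $\La$-algebra is determined by its ranks. So $(U_\La,\phi)$, with its action of $C$, is the base change of one pair over $\mO_E[1/N]$, and Remark \ref{R:rat} applies. In the third case $(s\phi)^2=\phi^2$ on $U$, since $s\iota(s)$ is central. So $1-s\phi$ is invertible and $\mL_r$ is its zero section. This, and its map $s\mapsto\rho_{r,s}$ to $\Loc$, are defined over $\mO_E[1/N]$.
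\end{proof}

\subsection{Obstructions}

We show that in higher rank neither the field $K$ nor the condition (J) can be dropped from Theorem \ref{T:model}. Both arguments use the following construction.

Let $V$ be a non-trivial irreducible representation of $\hat R$, extended to $W_d$ as in \S\ref{SS:lin}. For $t\in T=\bG_m$ put
\[
V[t]=\Ind_{W_d}^W(V\otimes t^{\deg/d}),\qquad n=d\dim V+1 .
\]
The $V[t]$ are irreducible and pairwise non-isomorphic. Consider the family $V[t]\oplus\mathbf1$ in the stack $\Loc$ for $\GL_n$. In Theorem \ref{T:eq} we have $C=\bG_m^d\times\bG_m$, with $\theta$ permuting the first $d$ factors cyclically. Our family is a closed substack $T\times B\bG_m^2$ of the zero section. Let $\xi$ be the character $(a,b)\mapsto a/b$ of $\bG_m^2$. By the equations of $\mL_r$, the conormal sheaf of the family in $\cl\Loc\otimes\La$ has only the weights $0$ and $\pm\xi$. Its parts of weight $-\xi$ and $\xi$ are the $\La[t^{\pm1}]$-modules
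\begin{equation}\label{E:conormal}
\on{coker}(1-t\,A_{V,\la}^{\top})\qquad\text{and}\qquad\on{coker}(t-A_{V^*,\la}^{\top}).
\end{equation}
The first is supported at Weil numbers of negative weight, and the second at Weil numbers of positive weight.

\begin{lemma}\label{L:gerbe}
Let $\mX$ be a model of this stack over $\mO_K[1/N_0]$, where $2p\mid N_0$ and $K$ contains the coefficients of the Frobenius polynomials of $V[1]$. There is a closed substack $\mZ\subset\cl\mX\otimes K$, which is a gerbe over $T$, whose base change to each $\Qb_\la$ with $\la\nmid N_0$ is the above family with its map to $T$.
\end{lemma}

\begin{proof}
The coefficients of the Frobenius polynomials of $V[t]$, and the inverses of their constant terms, are monomials in $t$. They separate points by the Chebotarev theorem, so they generate $K[t^{\pm1}]$. The Hecke eigenvalues of $V[t]\oplus\mathbf1$ therefore define a closed immersion of $T$ into an infinite dimensional affine space. Definition \ref{D:model} gives a map from $\cl\mX\otimes K$ to the same space. Inside the preimage of $T$, let $\mZ$ be the reduced closed substack where the automorphism group has dimension at least two. This construction commutes with extension of the ground field. Over $\Qb_\la$ the preimage consists of the representations with semisimplification $V[t]\oplus\mathbf1$, and $\mZ$ consists of the split ones. The property of being a gerbe over $T$ descends to $K$.
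\end{proof}

\begin{theorem}\label{T:no}
Let $q>2$ and $Y=\bP^1\setminus\{0,1,\infty,x_0\}$, where $x_0\in\bF_q\setminus\{0,1\}$. Let $K$ be a number field with a place $\mathfrak p\mid p$ such that $[K_{\mathfrak p}:\bQ_p]\le n-2$. Then the stack of tame parameters of $\GL_n$ has no model over $\mO_K[1/N_0]$ for any $N_0$. In particular, for $n\geq3$ it has no model over $\bZ[1/p]$.
\end{theorem}

\begin{proof}
Put $d=n-1\geq2$ and $m=q^d-1$. Let $E'=\bQ(\mu_m)$, and let $E$ be the fixed field of $\zeta\mapsto\zeta^q$. Fix a place of $\Qb$ above $\mathfrak p$, with valuation $\on{ord}$ such that $\on{ord}p=1$. At this place $E'/E$ is unramified of local degree $d$, and $E$ is unramified over $\bQ$. Let $\omega:\bF_{q^d}^\times\to\mu_m$ be the Teichm\"uller character.

The Kummer cover $y^m=x(1-x)^{p-1}$ gives a surjection $W\to\bF_{q^d}^\times\rtimes\bZ$. Let $V$ be the resulting character of $W_d$ whose trace function on $Y(\bF_{q^d})$ is $\omega(x(1-x)^{p-1})^{-1}$. Its $d$ conjugates are distinct on $\pi$. The representation $V[t]$ is the standard module of the cyclic Azumaya algebra $\mD=(E'/E,t)$ over $E[t^{\pm1}]$, and $W$ acts through $\mD^\times$.

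The character $V$ is ramified at $0$, $1$ and $\infty$, since $p<m$, and is unramified at $x_0$. So $H^1(\pi,V)$ has dimension two. By the trace formula and the Gysin sequence, $\sigma^d$ has on it the eigenvalues
\[
\alpha_1=-\sum_{x\neq0,1}\omega(x)^{-1}\omega(1-x)^{-(p-1)},\qquad\alpha_2=q^d\,\omega\bigl(x_0(1-x_0)^{p-1}\bigr)^{-1},
\]
of weights one and two, where the sum is over $x\in\bF_{q^d}$. Both are unchanged when $\omega$ is replaced by $\omega^q$, so both lie in $E$. By Stickelberger's theorem \cite[Proposition 6.13]{Wa}, the Gauss sum of $\omega^{-a}$ has valuation equal to the sum of the $p$-adic digits of $a$, divided by $p-1$. Hence
\begin{equation}\label{E:ord}
\on{ord}\alpha_1=\frac{1+(p-1)-1}{p-1}=1,\qquad\on{ord}\alpha_2\equiv0\pmod d .
\end{equation}

Suppose that a model exists. Extend scalars to $L=KE$, whose local degree $f$ over $E$ at our place satisfies $f\le[K_{\mathfrak p}:\bQ_p]<d$. Let $\mZ\to T_L$ be the gerbe of Lemma \ref{L:gerbe}, and let $\mG$ be the gerbe of $\mD$-modules of rank $d$. For almost all $\la$, direct sum gives a map of gerbes
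\begin{equation}\label{E:gerbe}
(\mG\times B\bG_m)\otimes L_\la\to\mZ\otimes L_\la .
\end{equation}
It is bijective on automorphism groups, so it is an isomorphism. The band of $\mZ$ is thus a torus over $T_L$ which splits over almost all $L_\la$. By the Chebotarev theorem it is split.

Put $t_i=\alpha_i^{-1}\in T(L)$. By \eqref{E:conormal}, the fiber at $t_i$ of the conormal sheaf of $\mZ$ has exactly one non-zero weight, namely $-\xi$, and it has multiplicity one. This characterizes $\xi$ as a character of the band over $L$, independently of $\la$. Let $\beta\in\Br(T_L)$ be the class of the pushout of $\mZ$ along $\xi$. The weight space at $t_i$ is a line bundle of weight $-\xi$ on the fiber of $\mZ$, so
\[
\beta(t_1)=\beta(t_2)=0 .
\]

On the other hand, by \eqref{E:gerbe} and with the appropriate sign convention, $\beta-[\mD]$ vanishes over almost all $L_\la$. We have $\Br(T_L)=\Br(L)\oplus H^1(L,\bQ/\bZ)$, and the second component of $\beta-[\mD]$ is zero by the Chebotarev theorem. So $\beta-[\mD]$ is constant, and $\mD$ has the same class over $L$ at $t_1$ and at $t_2$. In other words, $L$ splits the cyclic algebra $(E'/E,\alpha_1/\alpha_2)$. By \eqref{E:ord} this algebra has invariant $\pm1/d$ at our place of $E$, and hence $\pm f/d\neq0$ at our place of $L$. This is a contradiction.
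\end{proof}

The proof only uses the classical generic fiber of the model. So for $n\geq 3$ the $\bQ$-structure on the ring of functions found in \cite{GLR} does not, in general, come from a $\bQ$-form of the stacks $\Loc\otimes\bQ_\ell$.

\begin{theorem}\label{T:iff}
For a given curve $Y$, the following are equivalent.
\begin{enumerate}
\item For every $G$ and every type, $\Loc$ has a model over $\mO_K[1/2p]$ for some number field $K$.
\item The same holds for the groups $\GL_n$.
\item Every irreducible representation of $\hat R$ satisfies \emph{(J)}.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{T:model} shows that (3) implies (1), and (1) clearly implies (2). Assume (2), and let $V$ be irreducible and non-trivial. Take $\mX$ and $\mZ$ as in Lemma \ref{L:gerbe}. Over $\Qb$ the band of $\mZ$ is split, and the gerbe is trivial by Tsen's theorem. So after enlarging $K$ and $N$, the inclusion of $\mZ$ extends to a closed immersion $T\times B\bG_m^2\to\cl\mX$ over $\mO_K[1/N]$. For $\la\nmid N$ its base change to $\mO_\la$ is the closure of its generic fiber. It is therefore the closed substack of the zero section considered above.

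The part of non-zero weight of its conormal sheaf is a module $Q$ over $\mO_K[1/N][t^{\pm1}]$. Line bundles on $T_\La$ are trivial, so $Q\otimes\La$ is the sum of the two modules \eqref{E:conormal}, whichever trivialization of the gerbe is used. After enlarging $N$, the module $Q$ is the direct sum of the parts on which $t$ has negative and positive weights, and both are finite free over $\mO_K[1/N]$. The matrix of $t^{-1}$ on the first part is conjugate to $A^\top_{V,\la}$ over every $\La$. This is (J).
\end{proof}

\begin{remark}
Let $\mathsf E$ be a non-isotrivial elliptic curve over $F$ with good reduction on $Y$. Its Tate module is, up to a constant twist, a representation $V$ as above with $d=1$ and $n=3$. The corank of the $\ell^\infty$-Selmer group of $\mathsf E$ is the dimension of $H^1(\pi,V_\ell\mathsf E)^{\sigma}$, an eigenspace of $A_{V,\la}$. So a model of the whole stack for $\GL_3$ forces this corank to be the same for all $\ell\nmid2p$. As far as we know, this is open.
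\end{remark}

\end{document}
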